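# Non-degenerate Akhmediev breathers of $N$-component Manakov equations with arbitrary growth rates and velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the inverse problem for non-degenerate Akhmediev breathers (ABs) of Manakov equations with any number $N$ of components. In the focusing case, any $N$ growth rates and velocities prescribed at one modulation frequency are realised by exactly one plane wave. In the defocusing case, any $N-1$ can be prescribed, and $N$ ABs never occur. We find the existence conditions for arbitrary amplitudes and wavenumbers. We also prove that a single cosine modulation excites $N$ ABs of equal growth rate together, provided that no higher harmonic overtakes them.

---

A weak ripple on a uniform wave can grow until it reshapes the whole wave. This modulation instability (MI) has long been studied in optics and hydrodynamics [1]. For the scalar nonlinear Schrödinger equation (NLSE), its growth and decay are described by the Akhmediev breather (AB) [2]. Superpositions of ABs account for higher-order MI [3], and their parameters can be predicted from the initial data [4]. In the scalar problem, each unstable frequency carries one AB, which travels with the background.

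Coupled waves governed by Manakov equations [5] have further instabilities [6], and their multi-AB solutions are known for any number of components [7]. Liu, Chen, Yao and Akhmediev [8] showed that two focusing components of equal amplitude can carry two *non-degenerate* ABs, with the same frequency and growth rate but different eigenvalues. They found the existence region of this pair and excited it numerically with a cosine modulation. Later work on two components treats frequency jumps [9], the selection of a branch [10], and the order of excitation, by matched asymptotics [11]. Chen and Liu [12] obtained existence diagrams for three symmetric components, where a non-degenerate pair appears in the defocusing case too. These diagrams rest on solving an equation of degree $2N$ for special backgrounds. They do not tell us which sets of ABs are possible. In this work, we answer that question for every $N$. We characterise the plane waves that carry the largest possible number of ABs, show that the eigenvalues of these ABs are completely free, and prove an excitation theorem.

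We study the equations
$$
i\partial_t\psi_j+\tfrac12\partial_x^2\psi_j+\sigma\sum_{k=1}^N|\psi_k|^2\psi_j=0,\qquad j=1,\dots,N, \tag{1}
$$
with $\sigma=1$ (focusing) or $\sigma=-1$ (defocusing). Up to constant phases, their plane waves are
$$
\psi_{0j}=\sqrt{A_j}\,\exp\Big\{i\Big[\beta_jx+\Big(\sigma\sum_kA_k-\tfrac12\beta_j^2\Big)t\Big]\Big\}, \tag{2}
$$
with powers $A_j>0$. Components with equal wavenumbers act as one [12], so we take $\beta_1<\dots<\beta_N$ and write $\beta_{jk}=\beta_j-\beta_k$. For a modulation frequency $\omega>0$, define
$$
\lambda(\mu)=\mu-\sigma\sum_j\frac{A_j}{\mu-\beta_j},\qquad q_j(\chi)=(\chi-\beta_j)^2-\frac{\omega^2}{4},
$$
$$
f(\chi)=\frac{\lambda(\chi+\frac\omega2)-\lambda(\chi-\frac\omega2)}{\omega}=1+\sigma\sum_j\frac{A_j}{q_j(\chi)},\qquad D=f\prod_jq_j . \tag{3}
$$
Then $D$ is a real monic polynomial of degree $2N$. Its roots $\chi=v+i\gamma$ with $\gamma>0$ are the *AB eigenvalues*, and we count ABs by these roots with multiplicity. The AB has velocity $v$ and growth rate $\omega\gamma$. Our $\chi$ is $-\tilde\chi$ in the notation of [8].

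We first record the exact solutions. Take distinct eigenvalues $\chi_1,\dots,\chi_m$ and complex constants $c_k$. Put $\mu_k=\chi_k-\omega/2$ and $z_k=c_ke^{i\omega(x-\chi_kt)}$. The multi-AB is [7]
$$
\psi_j^{\rm AB}=\psi_{0j}\frac{U_j(z)}{U_j(0)},\qquad U_j=\frac{\det M^{(j)}}{\det M},\qquad
M_{kl}=\sum_{r,s=0}^1\frac{i\,\bar z_k^{\,r}z_l^{\,s}}{\mu_l+s\omega-\bar\mu_k-r\omega}. \tag{4}
$$
The matrix $M^{(j)}$ is obtained by multiplying each term of the sum by $(\beta_j-\mu_l-s\omega)/(\beta_j-\bar\mu_k-r\omega)$. In particular, $|U_j(0)|=1$.

We need (4) for both signs of $\sigma$, so we verify it by the self-consistent potential method [13]. Let $e_\mu=e^{i\mu x-i\mu^2t/2}$, and let $\varphi$ be the row with entries $e_{\mu_k}(1+z_k)=e_{\mu_k}+c_ke_{\mu_k+\omega}$. Set
$$
\mathcal M=\int_x^\infty\varphi^\dagger\varphi\,dx',\qquad h_j=\int_x^\infty\varphi^\dagger e_{\beta_j}\,dx'.
$$
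The entries of $\varphi$ are linearly independent, so $\mathcal M$ is positive definite. Since $\mathcal M_{kl}=\bar e_{\mu_k}M_{kl}e_{\mu_l}$, we have $\det M>0$ for all $z$. By the binary Darboux transformation [14], the function $e_{\beta_j}-\varphi\mathcal M^{-1}h_j=e_{\beta_j}U_j$ is annihilated by $i\partial_t+\frac12\partial_x^2+(\ln\det M)_{xx}$. Differentiation gives
$$
\partial_x(h_j^\dagger\mathcal M^{-1}h_j)=|U_j|^2-1,\qquad (\ln\det\mathcal M)_x=-\varphi\mathcal M^{-1}\varphi^\dagger .
$$
Because $\lambda(\mu_k+\omega)=\lambda(\mu_k)$, a comparison of exponentials gives
$$
\varphi^\dagger\varphi+\sigma\sum_jA_jh_jh_j^\dagger=-i(\mathcal M\Lambda-\Lambda^\dagger\mathcal M),\qquad \Lambda={\rm diag}\,\lambda(\mu_k).
$$
Multiplying by $\mathcal M^{-1}$, taking the trace and differentiating in $x$, we obtain
$$
\sigma\sum_jA_j(|U_j|^2-1)=(\ln\det M)_{xx}. \tag{5}
$$
Thus (4) is a regular solution of (1).

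We now ask how many ABs can share one frequency. Let $I_j=(\beta_j-\omega/2,\beta_j+\omega/2)$.

**Theorem 1.** *A plane wave carries at most $N$ ABs of frequency $\omega$ if $\sigma=1$, and at most $N-1$ if $\sigma=-1$. The bound is attained if and only if*

*(i) $\beta_{j+1}-\beta_j>\omega$ for all $j$, and*

*(ii) $\sigma+\sum_kA_k/q_k(\chi)$ is negative on every $I_j$ and positive between neighbouring intervals.*

*For any wavenumbers obeying (i), the powers obeying (ii) form a convex set that contains all sufficiently large equal powers.*

To prove this, let $J=[\beta_1-\omega/2,\beta_N+\omega/2]$. If $\sigma=1$, then $f>1$ on the real line outside $J$. If $\sigma=-1$, then $f$ runs monotonically between $-\infty$ and $1$ on each of the two outer half-lines, which gives exactly two real roots there. The bounds follow, and they are attained exactly when $D$ has no zero on $J$. Next, (3) gives
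$$
D(\beta_j\pm\tfrac\omega2)=\sigma A_j\prod_{k\ne j}\beta_{jk}(\beta_{jk}\pm\omega). \tag{6}
$$
Hence $\sigma D>0$ at the right end of $J$, and the condition becomes $\sigma D>0$ on all of $J$.

Suppose that (i) fails, and take the largest $j$ with $\beta_{j+1}-\beta_j\le\omega$. With the upper sign in (6), the factor $k=j+1$ is non-positive and all others are positive. So (i) is necessary. When (i) holds, $\sigma D$ is positive at the ends of every $I_j$, while $\prod q_k$ is negative on these intervals and positive between them. Thus $\sigma D>0$ on $J$ is equivalent to (ii). These inequalities are linear in the powers, which gives convexity.

Finally, let $g=\sum_k1/q_k$, and let all gaps $\beta_{j+1}-\beta_j$ be at least $d>\omega$. Between the intervals, $g$ has a positive lower bound. For $\chi=\beta_j+u\in I_j$, comparison with an infinite lattice gives, with $\alpha=\pi\omega/2d$,
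$$
g(\chi)<\sum_{n\in\mathbb Z}\frac1{(u-nd)^2-\omega^2/4}
=-\frac{\pi}{\omega d}\,\frac{\sin2\alpha}{\sin^2\alpha-\sin^2(\pi u/d)}\le-\frac{2\pi}{\omega d}\cot\alpha . \tag{7}
$$
Large equal powers therefore satisfy (ii), and the proof is complete. In the focusing case, it suffices that their common value obeys
$$
A\ge\frac{\omega d}{2\pi}\tan\frac{\pi\omega}{2d}. \tag{8}
$$

The theorem gives a closed-form existence diagram for every odd $N=2K+1$. Take $\sigma=1$, equal powers $A$, and wavenumbers $nd$ with $|n|\le K$ and $d>\omega$. Then $g$ is the lattice sum in (7) minus its terms with $|n|>K$. The lattice sum is largest at the centre of each interval, and the omitted part is even and convex on $J$. So the maximum of $g$ over the intervals is $g(0)$. There are $N$ ABs exactly when
$$
d>\omega,\qquad \frac4{\omega^2}-\sum_{n=1}^K\frac{2}{n^2d^2-\omega^2/4}>\frac1A . \tag{9}
$$
Letting $K\to\infty$ shows that (8) is the best condition independent of $N$.

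Our main result is that the eigenvalues of these $N$ breathers are subject to no restriction.

**Theorem 2.** *Let $\sigma=1$ and $\omega>0$. For any points $\chi_1,\dots,\chi_N$ of the upper half-plane, with repetitions allowed, exactly one $N$-component plane wave has these AB eigenvalues at frequency $\omega$. It depends analytically on the coefficients of $D=\prod_k(\chi-\chi_k)(\chi-\bar\chi_k)$. Its wavenumbers are the only ordered real solution, with gaps larger than $\omega$, of*
$$
\frac{D(\beta_j+\omega/2)}{D(\beta_j-\omega/2)}=\prod_{k\ne j}\frac{\beta_{jk}+\omega}{\beta_{jk}-\omega},\qquad j=1,\dots,N, \tag{10}
$$
*and its powers are*
$$
A_j=\frac{D(\beta_j+\omega/2)}{\prod_{k\ne j}\beta_{jk}(\beta_{jk}+\omega)}. \tag{11}
$$

The formal limit $\omega=0$ of this statement is known in complex analysis. There $f=\lambda'$, and $\lambda$ is a Blaschke product of the half-plane. Heins [15] proved that its critical points can be prescribed and determine it up to normalisation. Semmler and Wegert [16] reproved this through an electrostatic equilibrium, which is the limit of (10). Equations (10) are Bethe equations of XXX type, whose link with discrete Wronskians is also known [17]. We have not found the statement for $\omega>0$ in the literature.

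Let $\mathcal P$ be the set of monic polynomials of degree $2N$ that are positive on the real line. It is open and convex in $\mathbb R^{2N}$. Let $\mathcal R$ be the open set of parameters $(\beta,A)$ with $D\in\mathcal P$, which is the region described in Theorem 1. We show that $\mathcal R$ is connected, and that the map $\mathcal R\to\mathcal P$ is a proper local diffeomorphism.

Firstly, take two points of $\mathcal R$. Their gaps are all at least some $d>\omega$, and so are the gaps along the segment joining their wavenumbers. By convexity, we can move each point within $\mathcal R$ to equal powers obeying (8). We can then move the wavenumbers along the segment. So $\mathcal R$ is connected, and (8) also shows that it is not empty.

Secondly, (10) and (11) hold throughout $\mathcal R$, by (6). Let $F_j$ be the logarithm of the left side of (10) divided by its right side. At fixed $D$,
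$$
\frac{\partial F_j}{\partial\beta_k}=-\frac{2\omega}{\beta_{jk}^2-\omega^2}\quad(k\ne j),\qquad
\frac{\partial F_j}{\partial\beta_j}=\frac{D'}{D}\bigg|_{\beta_j-\omega/2}^{\beta_j+\omega/2}+\sum_{k\ne j}\frac{2\omega}{\beta_{jk}^2-\omega^2}.
$$
Write $D=\big[A_j+q_j\big(1+\sum_{k\ne j}A_k/q_k\big)\big]\prod_{k\ne j}q_k$. At $\beta_j\pm\omega/2$ we have $q_j=0$ and $q_j'=\pm\omega$, so
$$
\frac{D'}{D}=\sum_{k\ne j}\Big(\frac1{\beta_{jk}}+\frac1{\beta_{jk}\pm\omega}\Big)\pm\frac{\omega}{A_j}\Big[1+\sum_{k\ne j}\frac{A_k}{\beta_{jk}(\beta_{jk}\pm\omega)}\Big].
$$
It follows that
$$
\frac{\partial F_j}{\partial\beta_j}=\frac{2\omega}{A_j}\Big[1+\sum_{k\ne j}\frac{A_k}{\beta_{jk}^2-\omega^2}\Big].
$$
Consider a variation of the plane wave with $\delta D=0$, and put $\delta\beta_j=A_j\xi_j$. The equations $\delta F_j=0$ read
$$
\xi_j+\sum_{k\ne j}\frac{A_k(\xi_j-\xi_k)}{\beta_{jk}^2-\omega^2}=0 .
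$$
Multiplying by $A_j\xi_j$ and summing, we get
$$
\sum_jA_j\xi_j^2+\sum_{j<k}\frac{A_jA_k(\xi_j-\xi_k)^2}{\beta_{jk}^2-\omega^2}=0. \tag{12}
$$
All denominators are positive by Theorem 1(i). Hence $\delta\beta=0$, and then $\delta A=0$ by (11). The map is therefore a local analytic diffeomorphism.

Thirdly, introduce the monic polynomials $P=\prod_j(\chi-\beta_j)$ and $R=\lambda P$, of degrees $N$ and $N+1$. By (3), their discrete Wronskian is
$$
W[R,P]:=R(\chi+\tfrac\omega2)P(\chi-\tfrac\omega2)-R(\chi-\tfrac\omega2)P(\chi+\tfrac\omega2)=\omega D .
$$
Take a sequence in $\mathcal R$ with $D_n\to D\in\mathcal P$. The planes $V_n={\rm span}(P_n,R_n)$ lie in the space of real polynomials of degree at most $N+1$. By compactness of the Grassmannian, a subsequence converges to a plane $V$. Choose a basis $p_1,p_2$ of $V$ with $\deg p_1>\deg p_2$. Its Wronskian is non-zero and has degree exactly $\deg p_1+\deg p_2-1$. It is also a limit of multiples of $D_n$, hence a multiple of $D$. This forces $\deg p_1=N+1$ and $\deg p_2=N$.

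Consequently, the coefficients of $\chi^{N+1}$ and $\chi^N$ are coordinates on $V$ and on nearby planes. The coordinates of $P_n$ are $(0,1)$, so $P_n$ converges. Those of $R_n$ are $1$ and the coefficient of $\chi^{N-1}$ in $P_n$, so $R_n$ converges too. The wavenumbers thus converge and stay at least $\omega$ apart, and the powers $A_j=-R_n(\beta_j)/P_n'(\beta_j)$ converge to non-negative limits. Since $D>0$, Eq. (6) excludes a zero limit. The limiting plane wave lies in $\mathcal R$, which proves properness.

A proper local diffeomorphism between connected manifolds is a covering. Since $\mathcal P$ is convex, the covering has one sheet. This proves existence, uniqueness and analyticity. Lastly, any solution of (10) with gaps larger than $\omega$ defines positive powers by (11). By (6), the polynomial of that plane wave agrees with $D$ at the $2N$ distinct points $\beta_j\pm\omega/2$. Both are monic, so they coincide. This completes the proof of Theorem 2.

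Several consequences follow. For every $N$, there are $N$ non-degenerate ABs in the strict sense of [8], with any common growth rate and any distinct velocities. At the other extreme, all $N$ eigenvalues can merge at any chosen point. This is a finite-frequency counterpart of the maximally degenerate rogue wave backgrounds of [18]. Moreover, uniqueness implies that a reflection-symmetric set of eigenvalues requires a reflection-symmetric background. For $N=2$, equal growth rates therefore force $A_1=A_2$, so the equal amplitudes assumed in [8] are necessary.

The plane wave is simple when the $\gamma_k$ are fixed and the velocities are far apart. In the unknowns $\beta_k-v_k$ and $A_k$, the equations $f(\chi_k)=0$ then converge, with their first derivatives, to $N$ uncoupled scalar equations. Each is equivalent to $(\chi_k-\beta_k)^2-\omega^2/4+A_k=0$ and has a non-singular real Jacobian. The implicit function theorem and uniqueness give
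$$
\beta_k-v_k\to0,\qquad A_k\to\gamma_k^2+\omega^2/4 . \tag{13}
$$
This limit uses the least total power. Indeed, for $N\ge2$ every plane wave of Theorem 2 satisfies
$$
\sum_jA_j>\sum_k\big(\gamma_k^2+\omega^2/4\big). \tag{14}
$$
To see this, let $H={\rm diag}\,\beta_j$ and let $a$ be the column with entries $\sqrt{A_j}$. The matrix $(\chi-H)^2-\omega^2/4+aa^T$ has determinant $D$, so it is positive definite for real $\chi$. By the factorisation theorem for positive monic matrix polynomials [19], it equals $(\chi-Z^\dagger)(\chi-Z)$, where $Z$ has the eigenvalues $\chi_k$. Comparing coefficients, we find $Z=H+iY$ with $Y$ Hermitian, and
$$
Y^2+i[H,Y]+\omega^2/4=aa^T .
$$
Thus ${\rm tr}\,Y^2=\sum A_j-N\omega^2/4$. In an orthonormal basis that makes $Z$ triangular, $Y$ has diagonal entries $\gamma_k$, so ${\rm tr}\,Y^2\ge\sum\gamma_k^2$. Equality would make $Z$ diagonal and $[H,Y]=0$. Then $aa^T$ would be positive definite, which is impossible for $N\ge2$. In particular, $N\ge2$ ABs with a common growth rate $G$ need a total power above $NG$.

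The defocusing case needs one extra component.

**Theorem 3.** *Let $\sigma=-1$, $N\ge2$ and $\omega>0$. Any $N-1$ points of the upper half-plane are the AB eigenvalues of some $N$-component plane wave. Its total power can be any sufficiently large number.*

For the proof, let $D_0$ be the monic polynomial of degree $2N-2$ whose roots are these points and their conjugates. For monic $D$ near $D_0$, Theorem 2 supplies a focusing wave with $N-1$ components. Its function $\lambda$ increases from $-\infty$ to $+\infty$ on each of $N$ real intervals. Hence
$$
\frac1{\lambda(\chi)}=\sum_{j=1}^N\frac{B_j}{\chi-\zeta_j},\qquad B_j>0,\qquad\sum_jB_j=1,
$$
where the $\zeta_j$ are real and distinct, and depend analytically on $D$. Subtracting the values at $\chi\mp\omega/2$ gives
$$
\sum_j\frac{B_j}{(\chi-\zeta_j)^2-\omega^2/4}=\frac{D}{\Pi_D},\qquad \Pi_D=\prod_j\big[(\chi-\zeta_j)^2-\omega^2/4\big].
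$$
The defocusing wave with wavenumbers $\zeta_j$ and powers $B_j/\delta$ therefore has the polynomial $\Pi_D-D/\delta$. This is divisible by $D_0$ exactly when
$$
D=D_0+\delta\,(\Pi_D\bmod D_0).
$$
The implicit function theorem solves this equation for all small $\delta>0$. The total power is $1/\delta$, and Theorem 1 shows that the two remaining roots are real. This proves Theorem 3. Together with Theorem 1, it shows that the absence of defocusing non-degenerate ABs in [8] is special to $N=2$.

It remains to see whether a simple input excites all these breathers. As in [8], we take
$$
\psi_j(x,0)=(1+\varepsilon\cos\omega x)\,\psi_{0j}(x,0). \tag{15}
$$
We match the growing modes to the tail of the exact solution, as is done formally in [4,11], and then control the error.

**Theorem 4.** *Let $\sigma=\pm1$, and let $\chi_1,\dots,\chi_m$ be simple eigenvalues at frequency $\omega$ with a common imaginary part $\gamma>0$. Suppose that all other roots of $D$, and all roots at the frequencies $n\omega$ with $n\ge2$, have imaginary parts below $\gamma$. Put $G=\omega\gamma$ and*
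$$
c_l=-\frac{\sigma\varepsilon\,E(\chi_l)}{\omega^2\rho_l\,f'(\chi_l)},\qquad E(\chi)=\sum_j\frac{A_j(\chi-\beta_j)}{q_j(\chi)}, \tag{16}
$$
$$
\rho_l=\prod_{k\ne l}\frac{\chi_l-\chi_k+\omega}{\chi_l-\chi_k}\;\prod_{k}\frac{\chi_l-\bar\chi_k}{\chi_l-\bar\chi_k+\omega}.
$$
*Every $c_l$ is finite and non-zero. There is $\eta>0$ such that, for each fixed $\tau>0$ and all small $\varepsilon>0$, the solution of (1) and (15) satisfies*
$$
\sup_x|\psi_j-\psi_j^{\rm AB}|\le C_\tau\,\varepsilon^\eta,\qquad 0\le t\le G^{-1}\ln(1/\varepsilon)+\tau . \tag{17}
$$

All $|z_l|$ pass through unity at times $G^{-1}\ln(1/\varepsilon)+O(1)$. The $m$ ABs thus appear together, and for large $\tau$ the estimate covers both their growth and their decay.

We begin the proof with the coefficients. We have $2E=\sum_{j,\pm}A_j/(\chi-\beta_j\pm\omega/2)$, so ${\rm Im}\,E<0$ in the upper half-plane and $E(\chi_l)\ne0$. If $\rho_l=0$, then $\chi_k=\chi_l+\omega$ for some $k$, and $\lambda(\chi_l-\omega/2)=\lambda(\chi_l+3\omega/2)$. This would give a root at frequency $2\omega$ with imaginary part $\gamma$, contrary to the assumption.

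Write $\psi_j=\psi_{0j}(1+u_j)$ and $\psi_j^{\rm AB}=\psi_{0j}(1+u_j^{\rm AB})$. Both perturbations have period $2\pi/\omega$ and solve
$$
\big(i\partial_t+i\beta_j\partial_x+\tfrac12\partial_x^2\big)u_j+\sigma(1+u_j)\sum_kA_k\big(u_k+\bar u_k+|u_k|^2\big)=0. \tag{18}
$$
Let $X^+_{nj}$ and $X^-_{nj}$ be the coefficients of $e^{in\omega x}$ in $u_j$ and $\bar u_j$. The linear part of (18) is $i\dot X_n=L_nX_n$, where
$$
(L_nX_n)_j^\pm=\big(n\omega\beta_j\pm\tfrac12n^2\omega^2\big)X_{nj}^\pm\mp\sigma S_n,\qquad S_n=\sum_kA_k(X^+_{nk}+X^-_{nk}).
$$
For $n\ge1$, the eigenvalues of $L_n/n\omega$ are the roots of $D$ at frequency $n\omega$. Negative $n$ follow by conjugation, and $L_0^2=0$.

All entries of $X_1$ for the input (15) equal $\varepsilon/2$. Applying $(\chi-L_1/\omega)^{-1}$ to this vector gives $S_1=\varepsilon E(\chi)/f(\chi)$. Its projection on the mode $\chi_l$ therefore has $S_1=\varepsilon E(\chi_l)/f'(\chi_l)$. On the other hand, Cauchy's determinant formula gives
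$$
\ln\det M={\rm const}+\sum_l(\rho_lz_l+{\rm c.c.})+O(|z|^2).
$$
By (5), the linear part of $u^{\rm AB}$ has $S_1=-\sigma\omega^2\rho_lc_l$ in that mode at $t=0$. An eigenvector with a non-real eigenvalue is determined by $S_1$. So (16) makes the two projections equal.

A direct Gronwall estimate is not enough, because a higher harmonic may grow faster than $e^{Gt}$. However, that harmonic also starts with a higher power of $\varepsilon$. This observation underlies Grenier's method [20], and we build it into the norm. Put $w_0=2$ and $w_n=|n|$ for $n\ne0$. For a large constant $b$, define
$$
\theta(t)=b\varepsilon e^{Gt},\qquad \|u\|_t=\sum_n|X_n|\,\theta(t)^{-w_n},\qquad 0\le t\le T,
$$
where $\theta(T)=1$. Until $b$ is fixed, constants $C$ are independent of both $b$ and $\varepsilon$. We use three facts.

Firstly, $w_{n+n'}\le w_n+w_{n'}$, so the norm of a product is bounded by a constant times the product of the norms. In a product of two or three harmonics that contributes to $n=\pm1$, the weights add up to at least $3$. These contributions gain a factor $\theta^2$.

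Secondly, each $L_n$ is a real diagonal matrix plus a fixed matrix, so $\|e^{-iL_nt}\|\le e^{Ct}$ uniformly in $n$. We use this for large $|n|$, and the spectral assumption for the finitely many others. This gives $\kappa\in(0,G)$ such that
$$
\|e^{-iL_nt}\|\le Ce^{(w_nG-2\kappa)t}\qquad(n\ne\pm1).
$$
The same bound holds for $n=\pm1$ on the spectral subspace complementary to the $m$ leading modes. On the leading modes, the bound is $Ce^{Gt}$.

Thirdly, $u^{\rm AB}$ is a convergent power series in $z,\bar z$ near zero, with no constant term. A monomial of degree $k$ belongs to a harmonic with $w_n\le k$. Since $|z_l|\le C\theta/b$, we have $\|u^{\rm AB}\|_t\le C/b$ for large $b$.

Now let $y(t)=\|u-u^{\rm AB}\|_t$, so that $y(0)\le C/b$. By the matching above, the leading modes of the initial difference come only from monomials of degree at least $3$. They contribute at most $C\varepsilon^2/b\le Cb^{-1}e^{-2Gt}$ to the norm of the linear evolution. As long as $y\le b^{-1/2}$, Duhamel's formula gives
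$$
y(t)\le\frac Cb\,e^{-2\kappa t}+\frac{C}{\sqrt b}\int_0^t\big[e^{-2\kappa(t-t')}+\theta(t')^2\big]\,y(t')\,dt'. \tag{19}
$$
Let $y_*=\sup_{t'\le t}e^{\kappa t'}y(t')$. Since $\kappa<2G$ and $\theta\le1$, Eq. (19) implies $y_*\le C/b+Cy_*/\sqrt b$. We fix $b$ so large that this yields $y_*\le2C/b<b^{-1/2}$. The rescaled coefficients $X_n\theta^{-w_n}$ obey a semilinear equation that is locally well posed in $\ell^1$, by the same bounds. Continuity therefore extends the solution and the estimate to $t=T$.

It follows that $\sum_n|X_n-X_n^{\rm AB}|\le\theta y\le C\varepsilon^{\kappa/G}$ on $[0,T]$. The remaining interval has length $\tau+G^{-1}\ln b$, independent of $\varepsilon$. On it, $z$ stays in a fixed compact set, where (4) is smooth. Gronwall's inequality in the norm $\sum_n|X_n|$ now gives (17) with $\eta=\kappa/G$. This completes the proof.

The assumption of Theorem 4 holds with $m=N$ for the waves of Theorem 2 with equal $\gamma_k=\gamma$ and sufficiently separated velocities. Indeed, at frequency $n\omega$ and for ${\rm Im}\,\chi\ge\gamma$, we have $|q_j|\ge n\omega\gamma/2$. A root in this half-plane therefore requires $n$ to be bounded, and it must stay within a bounded distance of some $\beta_j$. In the limit (13), it would solve $(\chi-\beta_j)^2=(n^2-1)\omega^2/4-\gamma^2$. For $n\ge2$, this equation has no root with ${\rm Im}\,\chi\ge\gamma$. Thus one cosine excites $N$ non-degenerate ABs simultaneously, for every $N$, every frequency and every growth rate.

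The theorem also covers the example of [8], where $A_j=1$, $\beta_j=\pm1$ and $\omega=1.2$. The eigenvalues are $\pm0.911+0.686i$. The second harmonic has imaginary part $0.470$, and all higher harmonics are stable. For $\varepsilon=0.01$, Eq. (16) gives $|c_1|\approx0.0052$ and $|c_2|\approx0.0114$. The constant term of $\det M$ balances its highest term when $|z_1z_2|=1$, which happens at $t\approx5.92$. The compression time reported in [8] is $5.9$. Although $|c_1|\ne|c_2|$, uniqueness for the Cauchy problem gives $\psi_2(x,t)=\psi_1(-x,t)$ exactly. Unequal parameters of the two ABs, such as those fitted in [8], therefore do not indicate a broken symmetry of the field. Theorem 4 concerns this first cycle only, and does not cover the later second-harmonic AB.

These results make vector MI a matter of design. One may choose the period, growth rates and velocities of the breathers first, and then obtain the required powers and wavenumbers from (10) and (11). In a system described by (1), such as a multimode fibre or a multi-component condensate, the number of components is the only restriction on that choice. A set of $m$ ABs with one frequency needs $m$ components in the focusing case and $m+1$ in the defocusing case.

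---

[1] V. I. Bespalov and V. I. Talanov, JETP Lett. **3**, 307 (1966); T. B. Benjamin and J. E. Feir, J. Fluid Mech. **27**, 417 (1967).

[2] N. Akhmediev and V. I. Korneev, Theor. Math. Phys. **69**, 1089 (1986).

[3] M. Erkintalo *et al.*, Phys. Rev. Lett. **107**, 253901 (2011).

[4] P. G. Grinevich and P. M. Santini, arXiv:1708.04535.

[5] S. V. Manakov, Sov. Phys. JETP **38**, 248 (1974).

[6] M. G. Forest, D. W. McLaughlin, D. J. Muraki, and O. C. Wright, J. Nonlinear Sci. **10**, 291 (2000).

[7] L. Ling and L.-C. Zhao, arXiv:1704.00404.

[8] C. Liu, S.-C. Chen, X. Yao, and N. Akhmediev, arXiv:2203.03998.

[9] S.-C. Chen, C. Liu, and N. Akhmediev, arXiv:2304.05798.

[10] Y.-H. Qin, N. Cao, and L.-C. Zhao, arXiv:2606.21301.

[11] M. Dong, L. Wang, and C. Liu, arXiv:2611.41154.

[12] S.-C. Chen and C. Liu, arXiv:2504.09404.

[13] B. A. Dubrovin, T. M. Malanyuk, I. M. Krichever, and V. G. Makhankov, Sov. J. Part. Nucl. **19**, 252 (1988).

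[14] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).

[15] M. Heins, Nagoya Math. J. **21**, 1 (1962).

[16] G. Semmler and E. Wegert, arXiv:1703.01126.

[17] E. Mukhin and A. Varchenko, arXiv:math/0211321.

[18] G. Zhang, L. Ling, and Z. Yan, arXiv:2012.15603.

[19] I. Gohberg, P. Lancaster, and L. Rodman, *Matrix Polynomials* (Academic Press, 1982).

[20] E. Grenier, Commun. Pure Appl. Math. **53**, 1067 (2000).
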